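\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[thm]{Example}

\def\zz{\mathbb Z}
\def\qqq{\mathbb Q}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}

\begin{document}

\title{Five matrices, odd squares and P-recursiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit five matrices in $\SL(4,\zz)$ for which the number of
products of length~$n$ equal to the identity is not P-recursive.
This gives a short and elementary proof of the theorem of Garrabrant
and Pak which settled a question of Kontsevich.
\end{abstract}

\maketitle

\section{Introduction}

Call a sequence of integers $\{a_n\}$ \emph{P-recursive} if there are
polynomials $q_0,\ldots,q_k\in\zz[n]$, not all zero, such that
\begin{equation}
q_0(n)\,a_n+q_1(n)\,a_{n-1}+\ldots+q_k(n)\,a_{n-k}=0
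\quad\text{for all large } n. \tag{$\ast$}
\end{equation}
For an element $u$ of a group ring $\zz[G]$, write $[1]\,u^n$ for the
coefficient of the identity in~$u^n$. These numbers form a P-recursive
sequence when $G$ is free or free abelian, see~\cite{Hai,Sta}.
Kontsevich asked if the same holds for $G=\GL(k,\zz)$, see~\cite{Sta}.
Garrabrant and Pak~\cite{GP} showed that it fails for some
$u\in\zz[\SL(4,\zz)]$. We prove their theorem in the following
explicit form. Let
\[
x=\begin{pmatrix}1&0&1&3\\0&1&0&1\\0&0&1&0\\0&0&0&1\end{pmatrix},\quad
y=\begin{pmatrix}1&0&0&0\\0&-2&-1&0\\0&-1&-1&0\\0&0&0&1\end{pmatrix},\quad
z=\begin{pmatrix}1&0&0&0\\0&-1&-1&0\\0&0&-1&0\\0&0&0&1\end{pmatrix},
\]
let $w=(y^2z)^{-1}$, and let $w'$ be the matrix $w$ with all entries negated.

\begin{thm}\label{t:main}
Let $u=x+y+z+w+w'\in\zz[\SL(4,\zz)]$. For $n\ge1$, the number $[1]\,u^n$
is odd if and only if $n=i^2+4$ for some odd $i\ge5$. The sequence
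$\{[1]\,u^n\}$ is not P-recursive.
\end{thm}

The idea is to read a word in $x,y,z$ as a path in the plane, where $x$
is a step, $y$ is a turn and $z$ is a U-turn. A word equal to $y^2z$
traces a triangle with a tail, and the corner entry of the matrices
forces the number of steps to be proportional to the area. Thus the
number of steps is a square (Section~\ref{s:tri}). Modulo~2, nothing
else contributes to $[1]\,u^n$ (Section~\ref{s:proof}), and this parity
pattern rules out a recurrence (Section~\ref{s:parity}).

The strategy of working modulo~2 comes from the first proof
in~\cite{GP}. One area computation replaces the automaton and the free
groups used there, and we rely on no outside results. Earlier proofs,
and the ideas we owe to them, are discussed in Section~\ref{s:fin}.

\section{Parity and Odd Squares}\label{s:parity}

We begin with the parity pattern that a P-recursive sequence cannot have.

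\begin{lem}\label{l:squares}
Let $\{c_n\}$ be an integer sequence. Suppose that, for all large~$n$,
the term $c_n$ is odd if and only if $n$ is an odd square. Then
$\{c_n\}$ is not P-recursive.
\end{lem}

\begin{proof}
Suppose $\{c_n\}$ satisfies $(\ast)$. Shifting the index, we may assume
$q_0\ne0$. Repeated use of $(\ast)$ then expresses each of the $k+1$
terms $c_n,c_{n+8},\ldots,c_{n+8k}$ as a $\qqq(n)$-linear combination of
the $k$ terms $c_n,\ldots,c_{n+k-1}$. Hence there are
$r_0,\ldots,r_k\in\zz[n]$, not all zero, with
\begin{equation}
r_0(n)\,c_n+r_1(n)\,c_{n+8}+\ldots+r_k(n)\,c_{n+8k}=0
\quad\text{for all large } n. \tag{$\star$}
\end{equation}
Fix $\ell\equiv1\pmod 8$ such that the integers $r_i(\ell)$ are not all
zero. Let $2^e$ be the largest power of~2 dividing all of them, and
choose $d$ with $r_d(\ell)/2^e$ odd.

Every integer congruent to 1 modulo~8 is an odd square modulo $2^{e+1}$.
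(Indeed, $(4t+1)^2=1+8(2t^2+t)$, and $2t^2+t$ permutes the residues
modulo $2^{e+1}$, since the difference of two values is $(t-s)(2t+2s+1)$.)
So we can take a large odd $j$ with $j^2\equiv\ell+8d\pmod{2^{e+1}}$.
Put $n=j^2-8d$. Then $r_i(n)\equiv r_i(\ell)\pmod{2^{e+1}}$ for all~$i$.
As $j$ is large, $j^2$ is the only square between $n$ and $n+8k$, so
$c_{n+8i}$ is odd for $i=d$ and even for $i\ne d$. The left side
of~$(\star)$ is therefore $2^e$ modulo $2^{e+1}$, a contradiction.
\end{proof}

\section{Building a Triangle}\label{s:tri}

In this section we find all words in $x,y,z$ equal to $1$ or to $y^2z$.
Words never contain inverses of letters.

For a column vector $p=(p_1,p_2)^T\in\zz^2$, an integer $c$ and
$M\in\SL(2,\zz)$, let
\[
h(p,c)=\begin{pmatrix}1&-p_2&p_1&c\\0&1&0&p_1\\0&0&1&p_2\\0&0&0&1\end{pmatrix},
\qquad
D(M)=\begin{pmatrix}1&0&0\\0&M&0\\0&0&1\end{pmatrix}.
\]
The matrices $h(p,c)$ form a Heisenberg group. Multiplying out, and
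using $\det(Mp,Mq)=\det(p,q)$ for the second identity, we get
\begin{align}
h(p,c)\,h(p',c')&=h\bigl(p+p',\,c+c'+\det(p,p')\bigr),\label{e:mult}\\
D(M)\,h(p,c)&=h(Mp,c)\,D(M).\label{e:move}
\end{align}
In this notation $x^i=h(iv_0,3i)$, $y=D(-P)$ and $z=D(-Q)$, where
\[
v_0=\begin{pmatrix}1\\0\end{pmatrix},\qquad
P=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
Q=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]

\begin{lem}\label{l:words}
No nonempty word in $x,y,z$ is equal to~$1$. The number $b_m$ of words of
length~$m$ equal to $y^2z$ is $1$ if $m=i^2+3$ with $i=0$ or $i\ge5$,
and is $0$ otherwise.
\end{lem}

\begin{proof}
{\bf (a) The order of the turns.}
A product $W$ of copies of $P$ and $Q$ determines its factors. Indeed,
the row vector $(\alpha,\beta)=(1,1)\,W$ is positive, with $\alpha>\beta$
if the last factor is~$P$, $\alpha<\beta$ if it is~$Q$, and
$\alpha=\beta$ if there are no factors. Cancel the last factor and repeat.

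The central $2\times2$ block of a word in $x,y,z$ is $\pm W$, where $W$
is the nonnegative matrix obtained by deleting every $x$ and replacing
$y,z$ with $P,Q$. So a word equal to~$1$ has the form $x^i$, and then
$i=0$. Likewise, a word equal to $y^2z$ has the form
$x^i\,y\,x^j\,y\,x^k\,z\,x^l$ with $i,j,k,l\ge0$.

\smallskip\noindent
{\bf (b) The lengths of the sides.}
Let $v_1=-Pv_0=(-2,-1)^T$ and $v_2=P^2v_0=(5,3)^T$. Since $Qv_0=v_0$,
moving $y$ and $z$ to the right by~\eqref{e:move} gives
\[
x^i\,y\,x^j\,y\,x^k\,z\,x^l
= h(iv_0,3i)\;h(jv_1,3j)\;h\bigl((k-l)v_2,\,3k+3l\bigr)\;y^2z.
\]
By~\eqref{e:mult} and $\det(v_0,v_1)=-1$, this equals $y^2z$ if and only if
\[
iv_0+jv_1+(k-l)v_2=0\qquad\text{and}\qquad 3(i+j+k+l)=ij.
\]
The first equation says that $j=3i$ and $k=i+l$. The second then says that
$i+j+k+l=i^2$, that is, $l=i(i-5)/2$. Thus there is exactly one word for
$i=0$ and for each $i\ge5$, there are no others, and the word has
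length $i^2+3$.
\end{proof}

\begin{Example}
For $i=7$ the word is $x^7\,y\,x^{21}\,y\,x^{14}\,z\,x^7$. Its path
\[
(0,0)\to(7,0)\to(-35,-21)\to(35,21)\to(0,0)
\]
goes around a triangle, overshoots the origin and comes back. It takes
$49$ steps and encloses area $\frac32\cdot49$.
\end{Example}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Let $n\ge1$. The number $a_n=[1]\,u^n$ counts the words of length $n$ in
$x,y,z,w,w'$ that are equal to~1. Call the letters $w$ and $w'$
\emph{special}. By Lemma~\ref{l:words}, each of these words contains a
special letter.

The words with two or more special letters come in pairs, since negating
the first two special letters does not change the product. If a word has
exactly one special letter, this letter is $w$, for otherwise the first
column of the product would be $(-1,0,0,0)^T$. Now $A\,w\,B=1$ if and
only if $BA=y^2z$, so there are $b_{n-1}$ such words for each of the $n$
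positions of~$w$. Therefore
\[
a_n\equiv n\,b_{n-1}\pmod 2.
\]
By Lemma~\ref{l:words}, $a_n$ is odd exactly when $n=i^2+4$ with $i\ge5$
odd. By Lemma~\ref{l:squares}, the sequence $\{a_{n+4}\}$ is not
P-recursive, and hence neither is $\{a_n\}$. \qed

\section{Final Remarks}\label{s:fin}

\subsection{}
There are two proofs in~\cite{GP}. The first shows that the parity word
of a P-recursive sequence omits some finite binary word. It then builds a
binary counter from a two-stack automaton with 8 states and 19
transitions, and encodes it in $F_{11}\times F_3\subset\SL(4,\zz)$. We
took two ideas from this proof: fixing the 2-adic valuations of the
coefficients of a recurrence by passing to a residue class, and doubling
a closing letter so that only words which use it once are visible. The
obstruction in~\cite{GP} does not apply to our sequence, whose parity
word is almost entirely zero.

The second proof combines estimates for random walks on polycyclic groups
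with the theory of $G$-functions. Bell and Mishna~\cite{BM} extended it
to all amenable groups of superpolynomial growth. These arguments rest on
deep theorems. In return they apply to every symmetric generating set,
which ours does not.

\subsection{}
The closest earlier construction is due to Bodart~\cite{Bod}, who counts
lattice polygons of zero signed area in an extension of the Heisenberg
group inside $\SL(3,\zz)$. There too, one letter makes steps and another
makes turns. His count leads to a multiplicative function. He proves by
a sieve that it has full subword complexity and then applies the
obstruction from~\cite{GP}. In our construction the turns generate a free
monoid, which leaves a single shape and at most one word of each length.

Before that, Pak and Soukup~\cite{PS} encoded Diophantine equations in
the cogrowth of very large unitriangular groups. In \cite[\S3.3]{PS} they
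also give a criterion, extending unpublished work of Garrabrant and Pak,
based on odd terms which are sparse and meet every residue class modulo
powers of~2. It needs superexponential gaps and excludes even algebraic
differential equations. Lemma~\ref{l:squares} is an easier relative.

\subsection{}
The second proof in~\cite{GP} and the example in~\cite{Bod} work in
$\SL(3,\zz)$. Although this is not needed for Theorem~\ref{t:main}, our
method does too, if we fix the order of the sides with state letters as
in~\cite{GP}.

Write $[a,b,c]=I+aE_{12}+bE_{23}+cE_{13}$, and let $t=I+4E_{21}$ and
$s_i=t^i\,[1,0,0]\,t^{-i}$. A bar denotes the upper left $2\times2$
block. Sanov~\cite{San} proved that
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ are free
generators of a free group. Conjugating by $\mathrm{diag}(1,2)$, so are
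$\bar s_0$ and $\bar t$, and hence so are $\bar s_0,\ldots,\bar s_4$. Put
\[
g_1=[1,0,1],\quad g_2=[2,1,1],\quad g_3=[-1,-1,0],\quad g_4=[-1,0,0],
\]
\[
u=\sum_{i=1}^4 s_i^{-1}g_is_i+\sum_{i=1}^3 s_i^{-1}s_{i+1}+2\,s_4^{-1}s_1 .
\]
Take a nonempty word in the first seven terms, and cut it wherever a
letter ending in $s_j$ precedes a letter starting with $s_i^{-1}$,
$i\ne j$. Each piece has block $\bar s_i^{\,-1}\bar s_0^{\,e}\bar s_j$
with $i<j$ or $e\ne0$, so the blocks concatenate to a nonempty reduced
word. Thus the word is not~1, and it equals $s_1^{-1}s_4$ exactly when it
is a single piece $s_1^{-1}g_1^ig_2^jg_3^kg_4^l\,s_4$ with
$g_1^ig_2^jg_3^kg_4^l=1$. This equation means that $k=j$,
$i=\binom{j+1}2$ and $l=i+j$, and the word then has length $(j+2)^2-1$.
Counting as in Section~\ref{s:proof}, for $n\ge2$ we get
$[1]\,u^n\equiv2n\pmod 4$ if $n$ is a square, and
$[1]\,u^n\equiv0\pmod 4$ otherwise. Lemma~\ref{l:squares} now applies to
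$\frac12\,[1]\,u^n$.

\end{document}
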